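# Probing Millicharged Particles Beyond the Beam-Dump Reach with Positron Disappearance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We propose to search for millicharged particles through the disappearance of tagged positrons in liquid hydrogen, $e^+e^-\to\chi\bar\chi$. The leading accelerator projection at masses of tens of MeV uses Skipper-CCDs behind an electron beam dump at Jefferson Lab. It relies on the same reaction but also needs a scattering, so its rate scales as the fourth power of the millicharge $\varepsilon$. The disappearance rate scales as $\varepsilon^2$. We compute the signal and leading backgrounds analytically, assuming $10^{16}$ positrons per beam energy, the photon rejection simulated by LDMX, and stated requirements on the other vetoes. With four to seven background events, the expected 90% CL reach is $\varepsilon=(2.7\text{–}6.0)\times10^{-6}$ for masses up to 50 MeV. Between 20 and 50 MeV this is 3 to 7 times below our estimate of the background-free dump reach, and the dump would need 100 to 2000 times more electrons to match it. We also show that a beryllium dump raises the annihilation flux by a factor of 2.5 over aluminum, and that no material gives more than 5.4.

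## 1 Introduction

Light particles with very weak couplings can escape collider searches and still be produced in large numbers at fixed-target facilities. One of the simplest candidates is a millicharged particle (mCP), a fermion $\chi$ of mass $m_\chi$ and charge $\varepsilon e$. The charge may be fundamental, or it may be induced by kinetic mixing with a light dark photon [2]. Laboratory limits come from experiments such as SLAC-mQ [3] and SENSEI [4], and are reviewed in Ref. [5].

Essig, Li, Liu, McDuffie, Plestid and Xu [1] proposed placing 28 Skipper-CCDs 20 m behind the aluminum dump of the BDX experiment, which is to receive $10^{22}$ electrons of 10.6 GeV. Assuming no background, they found a reach beyond existing limits below 1.5 GeV, and beyond the other proposals they considered below about 70 MeV. They identified the annihilation of shower positrons as the dominant source for masses from 2 to 50 MeV.

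We know of no later accelerator projection that is lower at 10–50 MeV. Subsequent work treats SpinQuest and SHiP [6], showers in the LHC forward absorber [7], and electron missing momentum [8, 9]. For example, LDMX with $2\times10^{16}$ electrons is projected to reach $\varepsilon=1.5\times10^{-5}$ at 10 MeV and $6\times10^{-4}$ at 100 MeV [8]. A non-accelerator proposal [10] depends on the accumulation of mCPs on Earth, and we do not compare with it.

A dump pays a factor $\varepsilon^2$ to produce an mCP and another to detect it. Electron missing momentum pays only once, but uses the much rarer trident reaction. In this paper we combine the large annihilation rate with a single power of $\varepsilon^2$. A positron is tagged as it enters a hydrogen target, and the signal is that nothing energetic comes out. Requiring the positron to vanish removes most hard-photon backgrounds. Using hydrogen removes the neutrons responsible for the most dangerous weak background.

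Several ingredients have precedents. Invisible positronium decay has been used to search for mCPs lighter than the electron [11]. The missing-momentum method is due to Ref. [12] and was applied to mCPs in Ref. [13]. Positron annihilation has been proposed for missing-energy and missing-momentum searches for dark photons and other mediators [14–17], and hydrogen targets for missing-mass searches [18]. Our contribution is the disappearance search for mCPs produced in flight, its background budget, and the resulting reach.

Section 2 computes mCP production in a dump and in the hydrogen target. Section 3 states the detector assumptions and estimates the backgrounds. Section 4 gives the sensitivity, and Section 5 concludes. Appendices A and B treat the shower track length and the radiative losses. All calculations are analytic; we have not simulated the detector.

## 2 Millicharged-particle production by positron annihilation

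We take $\chi$ to be a Dirac fermion. A positron of energy $E\gg m_e$ striking an electron at rest has $s=2m_eE$. The annihilation cross section is

$$
\sigma=\varepsilon^2\sigma_0 f(\beta),\qquad
\sigma_0=\frac{4\pi\alpha^2}{3s}=\frac{2\pi}{3}r_e^2\frac{m_e}{E},\qquad
f(\beta)=\frac{\beta(3-\beta^2)}{2},
\tag{2.1}
$$

where $\beta^2=1-4m_\chi^2/s$ and $r_e^2=7.94\times10^{-26}\,{\rm cm}^2$.

The relevant property of a target is its number of electrons per unit area in one radiation length, $\mathcal X=n_eX_0$. The tabulated material constants [19] give

$$
\mathcal X_{\rm Al}=6.97\times10^{24}\,{\rm cm}^{-2},\quad
\mathcal X_{\rm Be}=1.74\times10^{25}\,{\rm cm}^{-2},\quad
\mathcal X_{\rm H}=3.77\times10^{25}\,{\rm cm}^{-2}.
\tag{2.2}
$$

### 2.1 Production in an electron beam dump

Reference [1] presents its reach graphically. We first derive a closed-form estimate of it, which serves as our baseline and shows how much the dump can be improved.

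Let $x=E_\chi/E$. In the center-of-mass frame,

$$
\frac{d\sigma}{d\cos\theta^*}=\frac{\pi\alpha^2\varepsilon^2\beta}{2s}\,(2-\beta^2\sin^2\theta^*).
$$

For a large boost $x=(1+\beta\cos\theta^*)/2$, so

$$
\frac{d\sigma}{dx}=\pi r_e^2\varepsilon^2\frac{m_e}{E}\left(1-\frac{2p_T^2}{s}\right),
\qquad p_T^2=x(1-x)s-m_\chi^2 .
\tag{2.3}
$$

Setting $p_T=E_\chi\theta$ gives

$$
x=1-\frac{m_\chi^2+E_\chi^2\theta^2}{2m_eE_\chi},\qquad
dE\,dx=\frac{E\,dE_\chi\,d\Omega}{2\pi m_e}.
\tag{2.4}
$$

Let $T(E)\,dE$ be the positron track length per beam electron, in radiation lengths, and take the positrons to move along the beam axis. Counting both $\chi$ and $\bar\chi$, the yield per beam electron is

$$
\frac{dN_\chi}{d\Omega}=\varepsilon^2r_e^2\mathcal X\int dE_\chi\,T(E_\chi/x)\left(1-\frac{2p_T^2}{s}\right).
\tag{2.5}
$$

At fixed $E_\chi$, $x$ falls as $\theta$ grows. Since $T$ is a decreasing function, the flux is largest at $\theta=0$. There $E_\chi=E(1\pm\beta)/2$ and $|dE_\chi/dE|=(1\pm\beta)^2/4\beta$. Adding the two branches gives

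$$
\frac{dN_\chi}{d\Omega}\le\varepsilon^2r_e^2\mathcal X\,J,\qquad
J=\int dE\,T(E)\,\frac{1+\beta^2}{2\beta}.
\tag{2.6}
$$

For beam energy $E_0$ and $u=E/E_0$, we use $T\,dE=0.222\,(1-u)\,u^{-2}du$. Appendix A shows that this form is exact at small $u$ in the high-energy cascade equations and overestimates their higher moments. Define $u_0=2m_\chi^2/(m_eE_0)$ and $\beta_0=\sqrt{1-u_0}$. Substituting $u=u_0/(1-\beta^2)$,

$$
\begin{aligned}
J&=\frac{0.222}{u_0}\int_0^{\beta_0}d\beta\,(1+\beta^2)\left(1-\frac{u_0}{1-\beta^2}\right)\\
&=\frac{0.222}{u_0}\left[\beta_0+\frac{\beta_0^3}{3}-u_0\left(2\,{\rm artanh}\,\beta_0-\beta_0\right)\right].
\end{aligned}
\tag{2.7}
$$

The array of Ref. [1] has area $335\,{\rm cm}^2$, thickness $665\,\mu{\rm m}$ and efficiency 0.2. A relativistic unit charge makes at most about four collisions per micron in silicon [20]. Counting all of these as signal,

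$$
\begin{aligned}
N_{\rm dump}&\simeq10^{22}\times\frac{335}{2000^2}\times r_e^2\mathcal X_{\rm Al}J\times(0.2\times665\times4)\,\varepsilon^4\\
&=2.46\times10^{20}J\varepsilon^4 .
\end{aligned}
$$

With no background, 2.3 events give

$$
\varepsilon_{\rm dump}\simeq9.8\times10^{-6}\,J^{-1/4}.
\tag{2.8}
$$

This estimate favors the dump. It omits multiple scattering, applies the peak flux to the whole array, and counts collisions outside the selected charge bins. It does leave out the other production channels, but these are subdominant at 2–50 MeV [1]. Even if they doubled the flux, $\varepsilon_{\rm dump}$ would fall by only 16%.

Equation (2.6) also gives a direct improvement of Ref. [1]. Measured in radiation lengths, the high-energy cascade and its scattering angles are nearly independent of the material. For a dump that contains the cascade, the annihilation flux at a given distance is therefore proportional to $\mathcal X$. Beryllium raises it by 2.5 and lowers $\varepsilon_{\rm dump}$ by a factor of 1.26, with the same beam and sensors. Hydrogen has the largest $\mathcal X$ of any element and gives 5.4 and 1.52. A larger gain requires more than a change of target.

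### 2.2 Production by a tagged positron in hydrogen

We consider beams of $E=4$, 8 and 12 GeV, within the range of the proposed Jefferson Lab positron upgrade [21]. The target is 150 cm of liquid hydrogen, the length used by E158 [22]. Its thickness is $t=0.1685$ radiation lengths.

An event is rejected if any photon, electron or positron emerges with more than $E_c=50$ MeV. The positron must therefore annihilate before it produces such a particle. Let $\lambda$ be the rate of these hard interactions per radiation length. The useful number of electrons per unit area is

$$
\mathcal N=\mathcal X_{\rm H}t_{\rm eff},\qquad
t_{\rm eff}=\int_0^t dt'\,e^{-\lambda t'}=\frac{1-e^{-\lambda t}}{\lambda}.
\tag{2.9}
$$

Initial-state radiation reduces the accepted cross section by a further factor $R$. Appendix B gives

$$
\lambda=\frac43\ln\frac1\delta-\frac12,\qquad
R=\delta^{\zeta}\left(1+\frac{3\zeta}{4}\right),\qquad
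\zeta=\frac{2\alpha}{\pi}\left(\ln\frac{2E}{m_e}-1\right),
\tag{2.10}
$$

with $\delta=E_c/E$. For $N$ tagged positrons the signal is

$$
S=N\,p\,f(\beta)\,\varepsilon^2,\qquad p=\mathcal N\sigma_0R .
\tag{2.11}
$$

The mean ionization loss over the full target is about 45 MeV. To allow for this and for soft radiation, we evaluate $\beta$ at $E-0.1$ GeV. The three beams then reach masses of 31.6, 44.9 and 55.1 MeV. Table 1 lists the inputs.

| $E$ [GeV] | 4 | 8 | 12 |
|---|---|---|---|
| $\lambda$ | 5.34 | 6.27 | 6.81 |
| $t_{\rm eff}$ | 0.111 | 0.104 | 0.100 |
| $\mathcal N$ [$10^{24}\,{\rm cm}^{-2}$] | 4.18 | 3.92 | 3.77 |
| $\sigma_0$ [$10^{-29}\,{\rm cm}^2$] | 2.12 | 1.06 | 0.708 |
| $R$ | 0.864 | 0.828 | 0.807 |
| $p$ [$10^{-5}$] | 7.68 | 3.45 | 2.16 |

**Table 1.** Ingredients of the signal rate.

## 3 Detection through positron disappearance

### 3.1 Selection and veto performance

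The apparatus follows the LDMX layout [23]. A spectrometer tags each incoming positron, and a tracker and two calorimeters, electromagnetic and hadronic, follow the target. We add a veto barrel around the hydrogen. A candidate event has one full-energy tag, no electromagnetic particle above $E_c$, and no detected hadron or muon. We treat the threshold as sharp.

Our benchmark is $N=10^{16}$, the exposure that LDMX plans at 8 GeV [24]. It corresponds to $10^8$ positrons per second for $10^8$ s. Here $N$ counts usable positrons, so losses from pile-up, accidental vetoes and upstream radiation must be made up by a larger delivered exposure.

We allow $t_w=0.01$ radiation lengths, about $0.2\,{\rm g/cm}^2$ of aluminum and silicon, for the windows and the adjacent tracking planes. The projection rests on four assumptions.

1. **Photons.** A lone photon with nearly the beam energy is missed with probability $\eta_\gamma=10^{-13}$. The LDMX simulation achieves better than this for few-GeV photons [23]. The same veto methods succeed at 8 GeV, where the hardest event classes are rarer [24]. Our use of this value at 12 GeV is an extrapolation.

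2. **Photoproduction in the target.** A hadronic reaction of such a photon in the hydrogen is missed with probability $\eta_h=10^{-10}$. This is a design requirement. For comparison, the run simulated in Ref. [23] must reject several times $10^9$ photonuclear reactions inside the calorimeter, where the tracker gives no help. In hydrogen, every such reaction also leaves a charged hadron.

3. **Weak reactions.** A final state with at least two charged hadrons is missed with probability $10^{-3}$. A lone recoil proton from the windows is missed with probability 0.2. These are also design requirements.

4. **Other failures.** False tags, readout failures, and events with additional particles above threshold are subleading. The positrons are accelerated in the linac, so the beam contains no hadrons or muons.

Section 4 shows how far the backgrounds can exceed these assumptions before the improvement is lost.

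### 3.2 Background estimates

**A single hard photon.** Two leading QED reactions transfer nearly all the energy to one photon and leave nothing else above threshold.

The first is bremsstrahlung near the end point. With complete screening, the spectrum per radiation length in the photon energy fraction $v$ is [25]

$$
\phi(v)=\frac43\,\frac{1-v}{v}+v .
\tag{3.1}
$$

The outgoing positron can lose almost $E_c$ by ionization before it leaves the target. We therefore count it as invisible whenever it is created below $2E_c$. Since $\phi(1)=1$, the probability is $2\delta\,(t_{\rm eff}+t_w)$.

The second is asymmetric annihilation, $e^+e^-\to\gamma\gamma$. The softer photon has energy $k\ge m_e/2$. For $k\ll E$, the Dirac cross section reduces to

$$
d\sigma=\frac{2\pi\alpha^2}{s}\frac{dk}{k}=\frac32\sigma_0\frac{dk}{k}.
$$

Integrating up to $E_c$ and adding the bremsstrahlung term gives

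$$
P_\gamma=2\delta\,(t_{\rm eff}+t_w)+\frac32\mathcal N\sigma_0\ln\frac{2E_c}{m_e},
\qquad B_\gamma=NP_\gamma\eta_\gamma .
\tag{3.2}
$$

This gives $P_\gamma=(3.73,\,1.76,\,1.13)\times10^{-3}$ at the three energies. In the LDMX electron search, about 3% of beam particles yield a dangerous photon [23]. Requiring disappearance thus reduces their number by a factor of 8 to 27. Our full exposure contains $(1\text{–}4)\times10^{13}$ such photons, comparable to the $10^{13}$ in the initial LDMX run.

**Hadron production in the hydrogen.** The target contains $6.3\times10^{24}$ protons per ${\rm cm}^2$. With the depth distribution in Eq. (2.9), a hard photon crosses on average less than 60% of them. Taking $\sigma_{\gamma p}\simeq0.13$ mb [19], it reacts with probability $5\times10^{-4}$.

Virtual photons add a small contribution. For an outgoing positron below $2E_c$, their flux per unit energy fraction is at most about $(\alpha/\pi)\ln(4E_c/m_e)=0.014$. They contribute $0.014\times2\delta\,\mathcal N\sigma_{\gamma p}\simeq0.5\times10^{-4}P_\gamma$. Rounding the sum upward,

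$$
B_h=6\times10^{-4}\,NP_\gamma\eta_h .
\tag{3.3}
$$

**Neutrino pairs.** The reaction $e^+e^-\to\nu\bar\nu$ is irreducible. For unpolarized beams,

$$
\sigma_{\nu\bar\nu}=\frac{G_F^2s}{6\pi}\sum_{\ell}(g_{L,\ell}^2+g_R^2)
=9.6\times10^{-42}\,{\rm cm}^2\left(\frac{E}{4\,{\rm GeV}}\right).
\tag{3.4}
$$

Here $g_R=\sin^2\theta_W$ and $g_{L,\ell}=\sin^2\theta_W\pm\frac12$, with the upper sign for $\nu_e$ only. The sum is 0.84. We take $B_{\nu\bar\nu}=N\mathcal N\sigma_{\nu\bar\nu}$, without the radiative reduction $R$.

**Charged currents.** On a neutron, $e^+n\to\bar\nu_ep$ leaves only a recoil proton. Its cross section is about $4.5\times10^{-39}\,{\rm cm}^2$. This is half the quasi-elastic antineutrino value [26], because only one positron helicity interacts. It exceeds Eq. (3.4) more than a hundredfold, which is the main reason to use hydrogen. The windows and adjacent planes contain $6\times10^{22}$ neutrons per ${\rm cm}^2$ and give 2.7 events before the proton veto.

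On a proton, the hadronic final state has charge $+2$ and must contain at least two charged hadrons. Isospin symmetry and the helicity average give

$$
\sigma(e^+p\to\bar\nu_eX)=\tfrac12\,\sigma(\bar\nu_en\to e^+X)
\lesssim2\times10^{-39}\,{\rm cm}^2\,(E/{\rm GeV}),
\tag{3.5}
$$

where we bound the neutron cross section by the measured isoscalar one [26]. This gives at most about 330, 630 and 910 events before the veto.

Table 2 collects the results.

| $E$ [GeV] | 4 | 8 | 12 |
|---|---|---|---|
| Single photon | 3.73 | 1.76 | 1.13 |
| Hadron production | 2.24 | 1.06 | 0.68 |
| $e^+e^-\to\nu\bar\nu$ | 0.40 | 0.76 | 1.09 |
| Charged current, hydrogen | 0.33 | 0.63 | 0.91 |
| Charged current, windows | 0.54 | 0.54 | 0.54 |
| Total $B$ | 7.24 | 4.75 | 4.35 |
| Median count $n$ | 7 | 5 | 4 |
| $S_{90}$ | 5.7 | 5.3 | 4.6 |

**Table 2.** Expected backgrounds for $N=10^{16}$ under the assumptions of Section 3.1. The extra digits are kept so that the arithmetic can be followed. The signal limit $S_{90}$ is defined in Eq. (4.1).

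The first two rows can be constrained during the run. Events with a visible positron between $2E_c$ and $0.3E$ contain 10 to 30 times more hard photons than the signal region, and they test the same vetoes.

## 4 Results

Let $n$ be the median of a Poisson distribution with mean $B$, and let $F(n;\mu)$ be the cumulative Poisson probability. We define the expected 90% CL limit by

$$
F(n;B+S_{90})=0.1\,F(n;B).
\tag{4.1}
$$

For $B=0$ this gives the 2.3 events used in Eq. (2.8). Equation (2.11) then gives our main result,

$$
\varepsilon_{90}=\left[\frac{S_{90}}{N\,p\,f(\beta)}\right]^{1/2}.
\tag{4.2}
$$

### 4.1 Pure millicharged particles

Table 3 compares Eq. (4.2) with the dump baseline. Each beam energy is a separate run of $10^{16}$ positrons, and we do not combine runs.

| $m_\chi$ [MeV] | 10 | 20 | 30 | 40 | 50 |
|---|---|---|---|---|---|
| $J$, Eq. (2.7) | 6.98 | 1.27 | 0.339 | 0.0788 | 0.0035 |
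| Dump, no background | 6.0 | 9.3 | 12.9 | 18.6 | 40 |
| Disappearance, 4 GeV | **2.7** | **2.8** | **4.1** | – | – |
| Disappearance, 8 GeV | 3.9 | 4.0 | 4.1 | **4.9** | – |
| Disappearance, 12 GeV | 4.6 | 4.6 | 4.7 | 4.9 | **6.0** |
| Improvement factor, best run | 2.2 | 3.3 | 3.2 | 3.8 | 6.7 |
| Best run, only $\nu\bar\nu$ background | 1.7 | 1.8 | 2.6 | 3.9 | 5.0 |
| Best run, $B=100$ | 4.8 | 5.0 | 7.2 | 9.0 | 11.8 |

**Table 3.** Expected reach in $\varepsilon$, in units of $10^{-6}$. The rows for $J$ and the improvement factor are pure numbers. The three disappearance rows include the backgrounds of Table 2.

Between 20 and 50 MeV, the reach improves on the dump by a factor of 3 to 7. Since the dump rate scales as $\varepsilon^4$, matching this would require $10^{24}$ to $2\times10^{25}$ electrons, still with no background. At 10 MeV, our reach is also a factor of 5.5 below the LDMX electron projection [8].

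This comparison includes backgrounds for our search and none for the dump. If instrumental backgrounds are set to zero in both, the improvement is a factor of 3.5 to 8 over 10–50 MeV.

The improvement does not require the benchmark to be met exactly. At $\varepsilon=\varepsilon_{\rm dump}$, the best run yields at least 50 signal events throughout 20–50 MeV. This has three consequences in that range.

- About $5\times10^{14}$ positrons already match the dump. This is close to the size of the initial LDMX run.
- With $10^{16}$ positrons, the search stays ahead for a known background of up to about 800 events, more than 100 times the totals in Table 2.
- With no background subtraction at all, it stays ahead if up to about 40 events are observed.

The reach is comparable to the upper edge of the SN 1987A exclusion, which lies at a few times $10^{-6}$ [27]. Further progress will soon be slowed by neutrinos. The two annihilation cross sections, Eqs. (2.1) and (3.4), are equal for light mCPs at $\varepsilon=6.7\times10^{-7}\,(E/4\,{\rm GeV})$. Our benchmarks are within a factor of two to four of this value.

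### 4.2 Dark matter coupled to an ultralight dark photon

Suppose $\chi$ acquires its effective charge through a kinetically mixed, ultralight dark photon. At leading order in the dark gauge coupling, the production rate is unchanged. Any dark radiation is invisible and does not affect the selection.

The reference cross section used for direct detection is [1]

$$
\bar\sigma_e=\frac{16\pi\alpha^2\varepsilon^2\mu_{\chi e}^2}{(\alpha m_e)^4}
=1.4\times10^{-15}\,{\rm cm}^2\;\varepsilon^2\left(\frac{\mu_{\chi e}}{m_e}\right)^2,
\tag{4.3}
$$

where $\mu_{\chi e}$ is the reduced mass. Table 3 corresponds to $\bar\sigma_e=1.1\times10^{-26}\,{\rm cm}^2$ at 20 MeV and $4.9\times10^{-26}\,{\rm cm}^2$ at 50 MeV. Across this range the reach is 10 to 45 times below the dump baseline, independently of the cosmic abundance of $\chi$.

## 5 Discussion and Conclusions

The reaction that gives an electron beam dump its best sensitivity to mCPs is more powerful when it is observed as the loss of a single positron. Under the assumptions of Section 3.1, a disappearance search reaches $\varepsilon=(2.7\text{–}6.0)\times10^{-6}$ for masses up to 50 MeV. To our knowledge, this is the lowest accelerator projection between 10 and 50 MeV. A beryllium target offers a smaller gain for the dump itself.

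These are projections, and the larger gain has a cost. It needs a positron beam that has not been built and a detector much larger than a CCD array. The photon rejection comes from simulations of a related apparatus. The hadron vetoes, the reliability of the tag and the pile-up performance all need a dedicated study. The method does not improve on Ref. [1] above 55 MeV or below a few MeV.

The two approaches would also test each other. Disappearance measures the production rate, and a scan in beam energy locates the threshold and hence the mass. A signal in low-threshold sensors would then establish that the new particle is long-lived and charged.

## Appendix A: Positron track length in the dump

We use the high-energy cascade equations, known as approximation A [28]. The bremsstrahlung kernel is Eq. (3.1). The pair-production kernel is $\psi(v)=1-\frac43v(1-v)$, whose integral is $7/9$. Define

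$$
\begin{aligned}
a(j)&=\int_0^1[1-(1-v)^j]\,\phi\,dv,\\
b(j)&=2\int_0^1v^j\psi\,dv=\frac{2}{j+1}-\frac{8}{3(j+2)(j+3)},\\
c(j)&=\int_0^1v^j\phi\,dv=\frac{4}{3j(j+1)}+\frac1{j+2}.
\end{aligned}
$$

Let $M_+$, $M_-$ and $M_\gamma$ be the $j$th moments in $u$ of the positron, electron and photon track lengths. For one incident electron, integration over depth gives

$$
aM_+=\tfrac12bM_\gamma,\qquad
aM_-=1+\tfrac12bM_\gamma,\qquad
\tfrac79M_\gamma=c\,(M_++M_-).
$$

Solving these equations,

$$
M_+=\frac{bc}{2aD},\qquad D=\tfrac79a-bc .
\tag{A.1}
$$

At $j=1$ we have $a=c=1$ and $b=7/9$, so $D=0$. The derivatives there are $a'=0.665$, $b'=-10/27$ and $c'=-10/9$, which give $D'=1.752$. The pole has residue $7/(18D')=0.222$. The track length therefore tends to $0.222/u^2$ at small $u$.

The form $0.222(1-u)/u^2$ has this limit and vanishes at the end point. Its moments are $0.222/[j(j-1)]$. For $j=2,3,4$ they equal 0.111, 0.037 and 0.019, while Eq. (A.1) gives 0.088, 0.025 and 0.011. The approximation thus errs toward more hard positrons. Ionization loss, which is omitted here, would reduce the track length further.

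## Appendix B: Radiative losses

The rate of bremsstrahlung above $E_c$ per radiation length is

$$
\int_\delta^1\phi(v)\,dv=\frac43\ln\frac1\delta-\frac56+O(\delta).
$$

Knock-on electrons above $E_c$ add $2\pi r_e^2m_e\mathcal X_{\rm H}/E_c=0.19$. We allow a further 0.14 for the non-logarithmic term in the bremsstrahlung spectrum [25], the $O(\delta)$ term, visible annihilation and direct pair production. The sum is the value of $\lambda$ in Eq. (2.10). An error of 0.1 in $\lambda$ changes $t_{\rm eff}$ by less than 1%.

For initial-state radiation, consider events in which the total radiated energy in the center-of-mass frame is below $\delta\sqrt s/2$. The boost to the laboratory increases a photon's energy by at most $2E/\sqrt s$. Every photon in these events therefore has laboratory energy below $\delta E=E_c$ and passes the selection.

Relative to the Born cross section, the exponentiated cross section for this subset is [29]

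$$
\delta^\zeta\left[1+\frac{3\zeta}{4}+\frac{\alpha}{\pi}\left(\frac{\pi^2}{3}-\frac12\right)\right].
$$

Dropping the last term, which is positive, gives $R$ in Eq. (2.10). This slightly underestimates the accepted signal.
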